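# A short proof of the Chapman–McKinnie theorem on asymptotic Brauer $p$-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman and McKinnie proved that rational function fields and iterated Laurent series fields in $n\ge2$ variables over a perfect field of characteristic $p$ have asymptotic Brauer $p$-dimension $n$. We give a short, self-contained proof that is uniform in $n$ and $p$. The lower bound comes from subtracting the splitting equations of two symbol algebras of degree $p$. The method also reduces the number of algebras needed from about $p^n$ to $\binom{n+1}{2}+p-1$.

## 1. Introduction

Let $F$ be a field and $p$ a prime. Following [CM], let $\operatorname{Brd}_{p,\ell}(F)$ be the least $m$ with the following property. For every finite extension $E/F$, any $\ell$ central simple $E$-algebras of $p$-power exponent have a common splitting field of degree dividing $q^m$ over $E$, where $q$ is the largest of their exponents. The *asymptotic Brauer $p$-dimension* of $F$ is
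$$\operatorname{ABrd}_p(F)=\lim_{\ell\to\infty}\operatorname{Brd}_{p,\ell}(F).$$

**Theorem 1** (Chapman–McKinnie [CM, Theorem 1.1]). *Let $F_0$ be a perfect field of characteristic $p>0$, let $n\ge2$, and let $F$ be $F_0(\alpha_1,\dots,\alpha_n)$ or $F_0(\!(\alpha_1)\!)\cdots(\!(\alpha_n)\!)$. Then $\operatorname{ABrd}_p(F)=n$.*

### Previous work

The upper bound is classical, so the content of the theorem is the lower bound. For $n=2$ it is due to Chapman, who used four quaternion algebras when $p=2$ [C1] and $p^2-1$ cyclic algebras when $p$ is odd [C2].

The only earlier proof I know for general $n$ is that of [CM]. It uses $p^n-p^{n-2}+n-2$ algebras, each a tensor product of $n-1$ symbol algebras, and proceeds in three stages.

1. The tensor products are shown to be division algebras, using Morandi's theorem on valued division algebras [M] and an earlier construction of Chapman.
2. The value groups of $n-1$ of these division algebras are computed and intersected.
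3. A common maximal subfield is ruled out by counting the values of elements of reduced trace zero.

The count fails for $n=p=2$, and that case is taken from [C1].

### What is new

For a field $K$ of characteristic $p$ and elements $a\in K$, $b\in K^\times$, write $[a,b)$ for the symbol algebra
$$K\langle X,Y: X^p-X=a,\ \ Y^p=b,\ \ YXY^{-1}=X+1\rangle .$$
It is central simple of degree $p$, so its exponent divides $p$. We obtain the lower bound from the following statement.

**Theorem 2.** *Let $(F,v)$ be a valued field of characteristic $p$ whose value group is free abelian of rank $n\ge2$. Choose $t_1,\dots,t_n\in F^\times$ whose values are negative and form a basis of this group. If a finite extension $K/F$ splits the algebras*
$$[\,t_it_j^{\,k},\ t_j)\qquad(i\ne j,\quad 0\le k\le p),$$
*then every extension of $v$ to $K$ has ramification index divisible by $p^n$. In particular, $[K:F]\ge p^n$.*

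The use of monomial symbols and a valuation with value group $\mathbb Z^n$ follows [CM]. However, none of the three stages above is needed. We form no tensor products, prove no algebra to be a division algebra, and use neither traces nor valuations on noncommutative rings. We need no Henselian hypothesis, and there is no exceptional case.

The new step is Lemma 4. Its only input is a classical splitting equation, which we prove in Lemma 3. Beyond linear algebra, the proof of Theorem 2 uses only the textbook fact that a valuation extends to any finite field extension, with ramification index at most the degree [EP, Chapter 3].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement that reduces the number of algebras.

## 2. The lower bound

Throughout this section, $K$ is a field of characteristic $p$. The first lemma is a well-known consequence of Jacobson's $p$-th power formula [J]. We include a proof of the formula as well.

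**Lemma 3.** *If $b\in K\setminus K^p$ and $[a,b)$ is split over $K$, then there are $x_0,\dots,x_{p-1}\in K$ such that*
$$a+x_0=x_0^p+x_1^pb+\dots+x_{p-1}^pb^{p-1}.$$

*Proof.* The algebra is $\operatorname{End}_K(V)$ with $\dim_KV=p$. Its subalgebra $M=K[Y]$ is a field of degree $p$ over $K$, so we may identify $V$ with $M$, on which $M$ acts by multiplication. Let $D$ be the $K$-derivation of $M$ with $D(Y^i)=-iY^i$. Then $D^p=D$ and $YDY^{-1}=D+1$. So $X-D$ commutes with $Y$, and hence $X=D+u$ for some $u=\sum_{i=0}^{p-1}x_iY^i\in M$. Jacobson's formula says that
$$(D+u)^p=D^p+D^{p-1}(u)+u^p .$$
Since $D^{p-1}(u)=u-x_0$, we get $a=X^p-X=u^p-x_0$, which is the required equation.

To verify the formula, put $Z=D+su$, where $s$ is a central indeterminate. Then
$$\frac{d}{ds}Z^p=\sum_{j=0}^{p-1}Z^juZ^{p-1-j}=(\operatorname{ad}Z)^{p-1}(u)=D^{p-1}(u).$$
The second equality is the characteristic $p$ identity $\sum_j\lambda^j\rho^{p-1-j}=(\lambda-\rho)^{p-1}$, applied to left and right multiplication by $Z$. The third holds because $Zf-fZ=D(f)$ for $f\in M$. Therefore $Z^p=D^p+sD^{p-1}(u)+s^pu^p$. Now set $s=1$. $\square$

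**Lemma 4.** *Let $v$ be a valuation on $K$ with value group $\Gamma$. Let $a,b\in K^\times$ have negative values, with $v(b)\notin p\Gamma$. If $[ab^k,b)$ is split over $K$ for $k=0,\dots,p$, then*
$$v(a)\in p^2\Gamma+\mathbb Z\,v(b).$$

*Proof.* Put $\Delta=p\Gamma+\mathbb Z\,v(b)$. The field $K^p(b)$ consists of the sums
$$z=x_0^p+x_1^pb+\dots+x_{p-1}^pb^{p-1}\qquad(x_i\in K).$$
The nonzero terms of such a sum have values in distinct cosets of $p\Gamma$, so $v(z)$ is the least value of a term. Consequently:

* **(i)** $v(z)\in\Delta$ if $z\neq0$;
* **(ii)** $v(z)\le p\,v(x_0)$, with equality if $v(z)\in p\Gamma$.

By Lemma 3, for each $k=0,\dots,p$ there is $y_k\in K$ such that
$$z_k=ab^k+y_k$$
is such a sum with $x_0=y_k$. If $v(y_k)\le v(ab^k)$, then $v(y_k)<0$ and $v(z_k)\ge v(y_k)>p\,v(y_k)$, contradicting (ii). So $v(y_k)>v(ab^k)$, and
$$v(z_k)=v(ab^k).\tag{1}$$

Taking $k=0$ in (1) and using (i) gives $v(a)\in\Delta$. We can therefore fix $k\in\{0,\dots,p-1\}$ with $v(ab^k)\in p\Gamma$. By (1) and (ii), we have $p\,v(y_k)=v(ab^k)$ and
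$$p\,v(y_{k+1})\ \ge\ v(ab^{k+1})\ =\ v(b)+p\,v(y_k)\ >\ p\,v(by_k),$$
where the last inequality uses $v(b)<0$. Thus the element
$$by_k-y_{k+1}=bz_k-z_{k+1}\in K^p(b)$$
is nonzero and has value $v(by_k)$. By (i), $v(by_k)\in\Delta$, so $v(y_k)\in\Delta$. Hence
$$v(a)=p\,v(y_k)-k\,v(b)\in p^2\Gamma+\mathbb Z\,v(b).\qquad\square$$

**Proof of Theorem 2.** Extend $v$ to $K$, and let $\Gamma=v(K^\times)$. The ramification index $e=[\Gamma:v(F^\times)]$ is at most $[K:F]$. Since $\Gamma$ is torsion-free and $e$ is finite, $\Gamma\cong\mathbb Z^n$.

If every $v(t_j)$ lies in $p\Gamma$, then $v(F^\times)$ is contained in $p\Gamma$, which has index $p^n$ in $\Gamma$.

Otherwise choose $j$ with $v(t_j)\notin p\Gamma$. Applying Lemma 4 with $a=t_i$ and $b=t_j$ for each $i\ne j$, we get
$$v(F^\times)\subseteq p^2\Gamma+\mathbb Z\,v(t_j).$$
The group on the right has index $p^{2n-2}$ in $\Gamma$, because $v(t_j)$ has order $p^2$ in $\Gamma/p^2\Gamma$. Since $2n-2\ge n$, in both cases $p^n$ divides $e$. $\square$

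## 3. Proof of Theorem 1

**Lower bound.** Both fields carry the standard $(\alpha_1,\dots,\alpha_n)$-adic valuation. Its value group is $\mathbb Z^n$, ordered lexicographically from right to left, and $v(\alpha_1),\dots,v(\alpha_n)$ is the standard basis. Theorem 2, with $t_i=\alpha_i^{-1}$, gives finitely many $F$-algebras of exponent dividing $p$ that have no common splitting field of degree less than $p^n$. Hence $\operatorname{Brd}_{p,\ell}(F)\ge n$ for all large $\ell$.

**Upper bound.** This is the classical argument (see [A, Chapter VII] and [CM, §1]). Since $F_0$ is perfect, the monomials $\alpha_1^{i_1}\cdots\alpha_n^{i_n}$ with $0\le i_1,\dots,i_n<p$ form a basis of $F$ over $F^p$. So $[F:F^p]=p^n$. For a finite extension $E/F$, Frobenius gives $[E^p:F^p]=[E:F]$, and therefore $[E:E^p]=p^n$. Thus $[E^{1/q}:E]=q^n$ for every power $q$ of $p$.

The field $E^{1/q}$ splits every class in $\operatorname{Br}(E)$ killed by $q$. To see this, represent the class by a $2$-cocycle $c$ of $G=\operatorname{Gal}(N/E)$ with values in $N^\times$, where $N/E$ is finite Galois. Then $c^q=\partial f$ for some $1$-cochain $f$. The extension $N^{1/q}/E^{1/q}$ is Galois with the same group $G$, and there $c=\partial(f^{1/q})$ is a coboundary. Hence $\operatorname{Brd}_{p,\ell}(F)\le n$ for all $\ell$. $\square$

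**Remark.** The proof used only that $[F:F^p]=p^n$ and that $F$ has a valuation with value group isomorphic to $\mathbb Z^n$. Both properties pass to finite extensions. So the conclusion also holds for every finitely generated field of transcendence degree $n\ge2$ over $F_0$.

## 4. Supplement: fewer algebras

Theorem 2 uses $(p+1)n(n-1)$ algebras. Most of them can be omitted when $p$ and $n$ are large.

**Proposition 5.** *The conclusion of Theorem 2 holds as soon as $K$ splits the following $\binom{n+1}{2}+p-1$ algebras:*
$$[t_i,t_j)\quad(i<j),\qquad [t_1t_j,t_j)\quad(3\le j\le n),\qquad [t_2t_1^{\,k},t_1)\quad(0\le k\le p).$$
*Consequently, the fields of Theorem 1 satisfy $\operatorname{Brd}_{p,\ell}(F)=n$ for all $\ell\ge\binom{n+1}{2}+p-1$.*

*Proof.* We use two features of the proof of Lemma 4.

* **(A)** The conclusion $v(a)\in p\Gamma+\mathbb Z\,v(b)$ needs only the splitting of $[a,b)$.
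* **(B)** If $v(a)\in p\Gamma$, the full conclusion needs only the splitting of $[a,b)$ and $[ab,b)$.

The field $K$ also splits $[t_1t_2,t_2)$, because the standard symbol relations give $[t_1t_2,t_1)+[t_1t_2,t_2)=[t_1t_2,t_1t_2)=0$ in the Brauer group.

Let $\Gamma$ and $e$ be as in the proof of Theorem 2. As there, we may assume that some $v(t_j)$ is not in $p\Gamma$. By (A), any two of the $v(t_i)$ are linearly dependent in $\Gamma/p\Gamma$, so together they span a line.

If $v(t_1)\notin p\Gamma$, put $(a,b)=(t_2,t_1)$ and apply Lemma 4. Otherwise put $(a,b)=(t_1,t_j)$ with $v(t_j)\notin p\Gamma$, and apply (B). In either case $v(b)$ spans the line, and $v(a)\in p^2\Gamma+\mathbb Z\,v(b)$.

Using a basis of $\Gamma$, write $v(t_1),\dots,v(t_n)$ as the rows of an integer matrix. Its determinant is $\pm e$. By subtracting multiples of the row $v(b)$, we can make the row $v(a)$ divisible by $p^2$ and each of the remaining $n-2$ rows divisible by $p$. Hence $p^n\mid e$. The last assertion follows as in Section 3. $\square$

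For $n=2$, this gives $p+2$ cyclic algebras of degree $p$ with no common splitting field of degree $p$. For odd $p$ this improves on the $p^2-1$ algebras of [C2]. For $p=2$ it recovers the number four from [C1], which is optimal when $F_0$ is algebraically closed (see [CM, Example 3.2]).
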